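\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Intertwining solutions to a magnetic Choquard equation]{A short proof of the existence of intertwining solutions to a magnetic Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Cingolani, Clapp and Secchi on solutions of
\[
(-\mathrm{i}\nabla+A(x))^{2}u+V(x)u=\left(\frac{1}{|x|^{\alpha}}\ast|u|^{p}\right)|u|^{p-2}u,\quad x\in\R^{N},
\]
with the symmetry $u(gx)=\tau(g)u(x)$, where $g$ runs over a group of linear isometries and $\tau$ is a character of this group. A noncompact Palais-Smale sequence leaves a profile at infinity which satisfies one integral inequality. Counting the copies of this profile gives the multiplicity theorem. Using the profile itself as a test function gives the existence theorem. No ground state of the limit problem, splitting lemma or regularity theory is needed.
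\end{abstract}

\maketitle

\section{Introduction and statement of results}

This note is concerned with the problem
\begin{equation}\label{prob}
\begin{cases}
(-\mathrm{i}\nabla+A(x))^{2}u+V(x)u=\left(\frac{1}{|x|^{\alpha}}\ast|u|^{p}\right)|u|^{p-2}u,\\
u\in L^{2}(\R^{N},\C),\quad \nabla u+\mathrm{i}A(x)u\in L^{2}(\R^{N},\C^{N}).
\end{cases}
\end{equation}
Throughout, $N\geq3$, $0<\alpha<N$ and $2-\frac{\alpha}{N}<p<\frac{2N-\alpha}{N-2}$. The potential $A:\R^N\to\R^N$ is of class $C^1$, and $V:\R^N\to\R$ is continuous and bounded, with $\inf V>0$.

For $A=0$, $V=1$, $N=3$, $\alpha=1$ and $p=2$ this is the Choquard equation. Lieb \cite{lieb} found its ground state by symmetrization, and Lions \cite{l80} obtained infinitely many radial solutions. For other exponents, the symmetry of positive solutions was studied by Ma and Zhao \cite{mz}, and the regularity, symmetry and decay of ground states by Moroz and Van Schaftingen \cite{mvs}. We refer to \cite{guide} for a survey.

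Cingolani, Clapp and Secchi \cite{ccs} studied (\ref{prob}) in the following symmetric setting, which we adopt. Fix a closed subgroup $G$ of $O(N)$ and a continuous homomorphism $\tau:G\to\mathbb{S}^1$, and suppose that
\begin{equation}\label{sym}
A(gx)=gA(x),\qquad V(gx)=V(x)\qquad\text{for all }g\in G,\ x\in\R^N.
\end{equation}
A solution $u$ is called \emph{intertwining} if
\begin{equation}\label{tau}
u(gx)=\tau(g)u(x)\qquad\text{for all }g\in G,\ x\in\R^N.
\end{equation}
Let $Gx$ be the orbit of $x$ and $G_x$ its isotropy group. Let $\delta_G(x)$ be the infimum of the distances between distinct points of $Gx$, with the convention $\delta_G(x):=2|x|$ if $Gx=\{x\}$. Put
\begin{gather*}
\ell:=\min_{x\neq0}\#Gx\in\mathbb{N}\cup\{\infty\},\qquad V_\infty:=\liminf_{|x|\to\infty}V(x),\\
\Sigma_\tau:=\{x\in\R^N:|x|=1,\ \#Gx=\ell,\ G_x\subset\ker\tau\},\qquad
\delta_\tau:=\frac12\sup_{x\in\Sigma_\tau}\delta_G(x).
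\end{gather*}
The two main results of \cite{ccs} are contained in the following statements.

\begin{theorem}\label{thm1}
Suppose that $\ell=\infty$ and that\newline
$(H_0)$ \ $G_{x_0}\subset\ker\tau$ for some $x_0\in\R^N$.\newline
Then there are nontrivial intertwining solutions $u_n$, $n\in\mathbb{N}$, of \eqref{prob} with
\[
\int_{\R^N}\left(|\nabla u_n+\mathrm{i}Au_n|^2+|u_n|^2\right)\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that $\Sigma_\tau\neq\emptyset$ and that\newline
$(H_1)$ \ $p\geq2$,\newline
$(H_2)$ \ $V(x)\to V_\infty$ as $|x|\to\infty$ and, for some $c_0,\varrho>0$ and $0<\kappa<2\delta_\tau\sqrt{V_\infty}$,
\[
|A(x)|^2+V(x)\leq V_\infty-c_0e^{-\kappa|x|}\qquad\text{whenever }|x|\geq\varrho.
\]
Then \eqref{prob} has a nontrivial intertwining solution.
\end{theorem}

In \cite{ccs}, hypothesis $(H_1)$ includes a further restriction on $N$, $\alpha$ and $p$, inherited from \cite{mz}. It plays no role here. That it can be removed by means of \cite{mvs} was observed, for $A=0$, by Clapp and Salazar \cite{cs}.

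The proof in \cite{ccs} has two parts. The first is a compactness result, obtained from an analysis of isotropy classes, a study of symmetric problems in exterior domains, and a splitting lemma for the nonlocal term. The second is an energy estimate, which needs the existence, radial symmetry, regularity and pointwise decay of a ground state of the limit problem. The later papers \cite{cs,mps} quote the first part and take the properties of the ground state from \cite{mvs}. The recent treatment of a magnetic Schr\"odinger-Poisson system in \cite{glmw} also rests on a splitting theorem and a ground state. For infinite orbits a shortcut is known, namely Lions' compact embedding of invariant functions \cite{l82}; it was applied to products of orthogonal groups by Bueno, Mamani and Pereira \cite{bmp}. It does not apply to Theorem \ref{thm2}.

Our argument replaces both parts by one observation. If compactness fails at a level $c$, then translates of the moduli of a Palais-Smale sequence converge to a function $w\neq0$ which satisfies the integral inequality (\ref{sub}) below, and by symmetry the sequence carries at least $\ell$ copies of $w$. This is impossible if $\ell=\infty$, which gives Theorem \ref{thm1}. If $p\geq2$, the same inequality forces $w$ to decay exponentially in an integral sense. We then truncate $w$, rearrange it, and place $\ell$ copies along an orbit in $\Sigma_\tau$. Under $(H_2)$ the resulting ray stays below $c$, so $c$ is not the mountain pass level. This gives Theorem \ref{thm2}. We never need to know that $w$ solves an equation, or that it minimizes anything.

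The individual tools are classical. The profile is located by Lions' vanishing argument \cite{l84}. Inequality (\ref{sub}) is in the spirit of Kato's inequality \cite{k}, and comes from the IMS localization formula \cite{s}. The decay estimate is Agmon's \cite{ag}, the use of rearrangement goes back to \cite{lieb}, and the arrangement of truncated bumps along an orbit is taken from \cite{ccs}. What we have not found in the literature is the use of the lost profile in place of the ground state in this problem.

Section \ref{secvar} collects the standard facts that we use. The profile is constructed in Section \ref{secps}, which also contains the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{secthm2}, and the decay estimate in Appendix \ref{app}.

\section{The variational setting}\label{secvar}

Integrals are taken over $\R^N$ unless otherwise indicated, and $B_R:=B(0,R)$. Write $\nabla_Au:=\nabla u+\mathrm{i}Au$, and let $H$ be the real Hilbert space of all $u\in L^2(\R^N,\C)$ with $\nabla_Au\in L^2(\R^N,\C^N)$, where
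\[
\langle u,v\rangle_{A,V}:=\Re\int\left(\nabla_Au\cdot\overline{\nabla_Av}+Vu\overline{v}\right).
\]
Its norm is $\|\cdot\|_{A,V}$. For real $w\in H^1(\R^N)$ we write $\|w\|_{V_\infty}^2:=\int(|\nabla w|^2+V_\infty w^2)$. By the diamagnetic inequality \cite[Theorem 7.21]{ll}, every $u\in H$ satisfies
\begin{equation}\label{dia}
|u|\in H^1(\R^N)\qquad\text{and}\qquad\big|\nabla|u|\big|\leq|\nabla_Au|\quad\text{a.e.}
\end{equation}
Put $r:=2N/(2N-\alpha)$ and $q:=pr$, so that $2<q<2N/(N-2)$. By (\ref{dia}), $H$ embeds continuously in $L^q$. As $A$ is locally bounded, the embedding in $L^q_{loc}$ is compact.

The Hardy-Littlewood-Sobolev inequality \cite[Theorem 4.3]{ll} says that convolution with $|x|^{-\alpha}$ is a bounded operator from $L^r$ to $L^{r'}$. Hence, for $u\in L^q$,
\[
\Phi_u:=|x|^{-\alpha}\ast|u|^p\in L^{r'},\qquad
\D(u):=\int\Phi_u|u|^p=\iint\frac{|u(x)|^p|u(y)|^p}{|x-y|^\alpha}\,dx\,dy<\infty,
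\]
the functional $\D$ is of class $C^1$ on $L^q$, and
\begin{equation}\label{hls}
\int\Phi_u|u|^{p-1}|v|\leq C\|u\|_{L^q}^{2p-1}\|v\|_{L^q}.
\end{equation}
Since the kernel is positive, $\D(u)>0$ for $u\neq0$, and
\begin{equation}\label{super}
\D(u)\geq\sum_{i=1}^k\D(1_{E_i}u)\qquad\text{for disjoint measurable sets }E_1,\dots,E_k.
\end{equation}
The solutions of (\ref{prob}) are the critical points in $H$ of
\[
J(u):=\frac12\|u\|_{A,V}^2-\frac1{2p}\D(u),\qquad
J'(u)v=\langle u,v\rangle_{A,V}-\Re\int\Phi_u|u|^{p-2}u\overline{v}.
\]

By a \emph{weight} we mean a bounded Lipschitz function $\eta:\R^N\to[0,\infty)$. An example is
\[
\chi_R(x):=\min\{1,(R-|x|)^+\},\qquad R\geq1.
\]
The product rule gives $|\nabla_A(\eta u)|^2=\Re\big(\nabla_Au\cdot\overline{\nabla_A(\eta^2u)}\big)+|\nabla\eta|^2|u|^2$. Therefore, for every weight $\eta$ and every $u\in H$,
\begin{equation}\label{ims}
\|\eta u\|_{A,V}^2=J'(u)(\eta^2u)+\int\left(\eta^2\Phi_u|u|^p+|\nabla\eta|^2|u|^2\right).
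\end{equation}

Let $H^\tau$ be the closed subspace of $H$ defined by (\ref{tau}). It is the space of common fixed points of the maps $u\mapsto\tau(g)u(g^{-1}\cdot)$. By (\ref{sym}) these maps are linear isometries of $H$ which preserve $J$, so they commute with $\nabla J$. Thus $\nabla J(u)\in H^\tau$ if $u\in H^\tau$. Consequently, critical points and Palais-Smale sequences of $J|_{H^\tau}$ are also critical points and Palais-Smale sequences of $J$ on the whole of $H$. We say that $(PS)_c$ holds if every sequence $(u_n)$ in $H^\tau$ with $J(u_n)\to c$ and $J'(u_n)\to0$ has a convergent subsequence.

The functional $J$ is even and $J(0)=0$. Since $J(u)\geq\frac12\|u\|^2_{A,V}-C\|u\|_{A,V}^{2p}$ and $p>1$, it is nonnegative on a small ball about $0$ and has a positive lower bound on the boundary of that ball. Moreover, $J(u)\to-\infty$ as $\|u\|_{A,V}\to\infty$ in any finite-dimensional subspace. So the two mountain pass theorems of Ambrosetti and Rabinowitz \cite{ar} apply, in the following form.
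\begin{itemize}
\item[(M1)] \cite[Theorem 2.9]{w} If $H^\tau\neq\{0\}$, let $c^\tau$ be the infimum of $\max J\circ\gamma$ over all paths $\gamma$ in $H^\tau$ from $0$ to the set $\{J<0\}$. Then
\begin{equation}\label{mp}
0<c^\tau\leq\max_{s\geq0}J(s\theta)\qquad\text{for every }\theta\in H^\tau\smallsetminus\{0\},
\end{equation}
and $c^\tau$ is a critical value of $J|_{H^\tau}$ provided $(PS)_{c^\tau}$ holds.
\item[(M2)] \cite[Theorem 9.12]{r} If $\dim H^\tau=\infty$ and $(PS)_c$ holds for all $c$, then $J|_{H^\tau}$ has a sequence of critical values tending to $+\infty$.
\end{itemize}

\section{The Palais-Smale condition}\label{secps}

Both theorems rest on the next result.

\begin{proposition}\label{prop}
If $(PS)_c$ fails, then $\ell<\infty$ and there is $w\in H^1(\R^N)$, $w\geq0$, $w\neq0$, such that
\begin{equation}\label{sub}
\|\eta w\|_{V_\infty}^2\leq\int\left(\eta^2\Phi_ww^p+|\nabla\eta|^2w^2\right)\qquad\text{for every weight }\eta,
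\end{equation}
and
\begin{equation}\label{count}
\frac{p-1}{2p}\,\ell\,\D(w)\leq c.
\end{equation}
\end{proposition}

We first locate $w$.

\begin{lemma}\label{lemprofile}
Let $(u_n)$ be a sequence in $H$ with $J(u_n)\to c$ and $J'(u_n)\to0$ which has no convergent subsequence. Then $(u_n)$ is bounded and $\frac{p-1}{2p}\D(u_n)\to c$. Along a subsequence, there are points $y_n$ with $|y_n|\to\infty$ such that
\[
w_n:=|u_n|(\cdot+y_n)
\]
converges to some $w\neq0$, weakly in $H^1(\R^N)$ and strongly in $L^q_{loc}$.
\end{lemma}

\begin{proof}
The first two assertions follow from the identities
\[
(p-1)\|u\|_{A,V}^2=2pJ(u)-J'(u)u,\qquad\frac{p-1}{2p}\D(u)=J(u)-\frac12J'(u)u.
\]
Pass to a subsequence with $u_n\rightharpoonup u$ in $H$, and put $v_n:=u_n-u$. Since $J'(u_n)v_n\to0$, inequality (\ref{hls}) gives
\[
\|v_n\|_{A,V}^2=\langle u_n,v_n\rangle_{A,V}+o(1)\leq C\|v_n\|_{L^q}+o(1).
\]
Hence $\liminf\|v_n\|_{L^q}>0$. Let $Q:=(0,1)^N$. By Sobolev's inequality on each cube $y+Q$, $y\in\mathbb{Z}^N$,
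\[
\|v_n\|_{L^q}^q=\sum_{y\in\mathbb{Z}^N}\|v_n\|_{L^q(y+Q)}^q\leq C\big\||v_n|\big\|_{H^1(\R^N)}^2\sup_{y\in\mathbb{Z}^N}\|v_n\|_{L^q(y+Q)}^{q-2}.
\]
In view of (\ref{dia}), there are $y_n$ with $\liminf\|v_n\|_{L^q(y_n+Q)}>0$. As $v_n\to0$ in $L^q_{loc}$, we must have $|y_n|\to\infty$. Then $\|u\|_{L^q(y_n+Q)}\to0$, and so $\liminf\|w_n\|_{L^q(Q)}>0$. By (\ref{dia}) the sequence $(w_n)$ is bounded in $H^1(\R^N)$, and Rellich's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Take a sequence $(u_n)$ in $H^\tau$ which violates $(PS)_c$, and let $y_n$, $w_n$ and $w$ be given by Lemma \ref{lemprofile}.

To prove (\ref{sub}), suppose first that $\eta$ has compact support, and put $\eta_n:=\eta(\cdot-y_n)$. The sequence $(\eta_n^2u_n)$ is bounded in $H$, so $J'(u_n)(\eta_n^2u_n)\to0$. By (\ref{dia}), (\ref{ims}) and a translation,
\begin{align*}
\int\left(|\nabla(\eta w_n)|^2+V(\cdot+y_n)\eta^2w_n^2\right)&\leq\|\eta_nu_n\|_{A,V}^2\\
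&=\int\left(\eta^2\Phi_{w_n}w_n^p+|\nabla\eta|^2w_n^2\right)+o(1).
\end{align*}
Since $|y_n|\to\infty$ and $\eta w_n\rightharpoonup\eta w$ in $H^1(\R^N)$, the lower limit of the left-hand side is at least $\|\eta w\|_{V_\infty}^2$. On the right, $w_n^p\rightharpoonup w^p$ in $L^r$, so $\Phi_{w_n}\rightharpoonup\Phi_w$ in $L^{r'}$, while $\eta^2w_n^p\to\eta^2w^p$ in $L^r$ and $w_n\to w$ in $L^2_{loc}$. This gives (\ref{sub}). For an arbitrary weight $\eta$, apply the result to $\chi_R\eta$ and let $R\to\infty$, using dominated convergence.

To prove (\ref{count}), we may assume that $y_n/|y_n|\to\zeta$. Let $k\leq\ell$ be a positive integer, and choose $g_1,\dots,g_k\in G$ such that the points $g_i\zeta$ are distinct. Then $|g_iy_n-g_jy_n|\to\infty$ for $i\neq j$. So, for fixed $R$ and large $n$, the balls $B(g_iy_n,R)$ are disjoint. As $|u_n|$ is $G$-invariant, (\ref{super}) yields
\[
\D(u_n)\geq k\,\D(1_{B_R}w_n).
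\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\frac{p-1}{2p}\,k\,\D(w)\leq c$. Since $\D(w)>0$ and $k\leq\ell$ was arbitrary, $\ell$ is finite and (\ref{count}) holds.
\end{proof}

\begin{lemma}\label{lemdim}
If $(H_0)$ holds, then $\dim H^\tau=\infty$.
\end{lemma}

\begin{proof}
By $(H_0)$, the compact set $\{gx_0:g\in G,\ \Re\tau(g)\leq0\}$ does not contain $x_0$. Choose $\varphi\in C_c^\infty(\R^N)$, $\varphi\geq0$, which vanishes on this set and is positive at $x_0$. Integrating with respect to Haar measure, define
\[
\psi(x):=\int_G\overline{\tau(g)}\,\varphi(gx)\,dg.
\]
Then $\psi$ is smooth, has compact support and satisfies (\ref{tau}), and $\Re\psi(x_0)>0$. The functions $|x|^{2j}\psi$, $j\in\mathbb{N}$, are linearly independent elements of $H^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\ell=\infty$, Proposition \ref{prop} shows that $(PS)_c$ holds for all $c$. By Lemma \ref{lemdim} and (M2), there are intertwining solutions $u_n$ with $\frac12\|u_n\|_{A,V}^2\geq J(u_n)\to\infty$. As $V$ is bounded, the theorem follows.
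\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secthm2}

In this section $p\geq2$. We show in Appendix \ref{app} that a nonnegative function $w\in H^1(\R^N)$ which satisfies (\ref{sub}) also satisfies
\begin{equation}\label{decay}
\int e^{2a|x|}\left(w^2+\Phi_ww^p\right)<\infty\qquad\text{for every }a\in(0,\sqrt{V_\infty}).
\end{equation}

We use the symmetric decreasing rearrangement $f^*$ of a nonnegative function $f\in H^1(\R^N)$. It is radial, it depends monotonically on $f$, and its superlevel sets have the same measure as those of $f$ \cite[Section 3.3]{ll}. The inequalities of P\'olya-Szeg\H{o} and Riesz \cite[Lemma 7.17 and Theorem 3.7]{ll} give
\begin{equation}\label{rearr}
\|f^*\|_{V_\infty}\leq\|f\|_{V_\infty}\qquad\text{and}\qquad\D(f^*)\geq\D(f).
\end{equation}

\begin{lemma}\label{lemcut}
Let $w$ be as in Proposition \ref{prop}, let $0<a<\sqrt{V_\infty}$, and put $\omega_R:=(\chi_Rw)^*$. There is $C>0$ such that, for all $R\geq1$,
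\[
\|\omega_R\|_{V_\infty}^2\leq\D(w)+Ce^{-2aR}\qquad\text{and}\qquad\D(\omega_R)\geq\D(w)-Ce^{-2aR}.
\]
\end{lemma}

\begin{proof}
Let $E:=\{|x|\geq R-1\}$. From (\ref{sub}) with $\eta=\chi_R$, and from the inequality $1-\chi_R(x)^p\chi_R(y)^p\leq1_E(x)+1_E(y)$, we obtain
\[
\|\chi_Rw\|_{V_\infty}^2\leq\D(w)+\int_Ew^2\qquad\text{and}\qquad\D(w)-\D(\chi_Rw)\leq2\int_E\Phi_ww^p.
\]
Both integrals are $O(e^{-2aR})$ by (\ref{decay}). Now apply (\ref{rearr}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By $(H_2)$ we may choose $\xi\in\Sigma_\tau$ and $a\in(0,\sqrt{V_\infty})$ such that
\[
\kappa<2a\delta,\qquad\text{where }\delta:=\tfrac12\delta_G(\xi)\in(0,1].
\]
The orbit of $\xi$ is finite, because $\delta>0$; write $G\xi=\{g_1\xi,\dots,g_\ell\xi\}$. Since $G_\xi\subset\ker\tau$, Lemma \ref{lemdim} shows that $H^\tau\neq\{0\}$. By (M1), it suffices to prove $(PS)_{c^\tau}$.

Suppose that it fails, and let $w$ be given by Proposition \ref{prop} with $c=c^\tau$. For large $t$ put $R:=\delta t-\varrho$ and
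\[
\theta:=\sum_{i=1}^\ell\tau(g_i)\,\omega_R(\cdot-tg_i\xi).
\]
Since $\omega_R$ is radial and $\tau(g)$ depends only on $g\xi$, we have $\theta\in H^\tau$. The $i$-th summand vanishes outside $B(tg_i\xi,R)$. These balls are disjoint and lie in $\{|x|\geq\varrho\}$. For a real function $f$ one has $|\nabla_Af|^2=|\nabla f|^2+|A|^2f^2$. Hence $(H_2)$ and the inequality $|x+tg_i\xi|\leq|x|+t$ give
\[
\|\theta\|_{A,V}^2\leq\ell\left(\|\omega_R\|_{V_\infty}^2-c_0e^{-\kappa t}\int e^{-\kappa|x|}\omega_R^2\right).
\]
The last integral is nondecreasing in $R$, and positive for large $R$. So, by Lemma \ref{lemcut} and (\ref{super}), there are constants $c_1,C_1>0$ such that, for all large $t$,
\begin{align*}
\|\theta\|_{A,V}^2&\leq\ell\left(\D(w)+C_1e^{-2a\delta t}-c_1e^{-\kappa t}\right),\\
\D(\theta)&\geq\ell\left(\D(w)-C_1e^{-2a\delta t}\right).
\end{align*}
Since $\kappa<2a\delta$, we can fix $t$ so large that
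\[
\|\theta\|_{A,V}^2<\D(\theta)\qquad\text{and}\qquad\|\theta\|_{A,V}^2<\ell\,\D(w).
\]
Then $\theta\neq0$, and (\ref{mp}) and (\ref{count}) yield
\[
c^\tau\leq\max_{s\geq0}\left(\frac{s^2}{2}-\frac{s^{2p}}{2p}\right)\|\theta\|_{A,V}^2=\frac{p-1}{2p}\|\theta\|_{A,V}^2<\frac{p-1}{2p}\,\ell\,\D(w)\leq c^\tau,
\]
which is absurd.
\end{proof}

As in \cite{ccs}, the solution obtained has least energy among nontrivial intertwining solutions. Indeed, any such solution $u$ satisfies $J(u)=\max_{s\geq0}J(su)\geq c^\tau$.

\appendix

\section{Integral decay of the profile}\label{app}

It remains to derive (\ref{decay}) from (\ref{sub}). This is the only place where $(H_1)$ is needed.

\begin{proof}[Proof of \eqref{decay}]
Put $h:=\Phi_ww^{p-2}$, with $h:=\Phi_w$ if $p=2$. Since $p\geq2$ and $\frac1{r'}+\frac{p-2}{q}=1-\frac2q$, H\"older's inequality shows that $h\in L^\sigma$ for $\sigma:=q/(q-2)$. The weights $\eta_n(x):=e^{a\min\{|x|,n\}}$ satisfy $|\nabla\eta_n|\leq a\eta_n$. Hence (\ref{sub}), together with the inequalities of H\"older and Sobolev, gives for every $T>0$
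\begin{align*}
\left(1-\frac{a^2}{V_\infty}\right)\|\eta_nw\|_{V_\infty}^2&\leq\int h\,\eta_n^2w^2\\
&\leq e^{2aT}\D(w)+C\|h\|_{L^\sigma(\R^N\smallsetminus B_T)}\|\eta_nw\|_{V_\infty}^2,
\end{align*}
where $C$ is independent of $n$ and $T$. Fix $T$ so large that $C\|h\|_{L^\sigma(\R^N\smallsetminus B_T)}<1-a^2/V_\infty$. Then $\|\eta_nw\|_{V_\infty}$ is bounded in $n$, and so is $\int h\,\eta_n^2w^2$. Monotone convergence gives (\ref{decay}).
\end{proof}

\end{document}
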